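\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\look}{\mathsf{look}}
\newcommand{\pre}{\mathsf{pre}}
\newcommand{\trace}{\mathsf{trace}}
\newcommand{\bitq}{\mathsf{bit}}
\newcommand{\eqq}{\mathsf{equal}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\sel}[1]{\langle #1\rangle}

\title{Lower Bounds for Bisimulation beyond Partition Refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Groote, Martens and de Vink proved that partition refinement takes
$\Omega((m+n)\log n)$ time on deterministic transition systems with $n$
states and $m=2n$ transitions. We prove this bound for every number
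$k\ge2$ of actions, so for $m=kn$, in a query model that puts no
condition on how a partition is obtained, as long as it keeps bisimilar
states together. Following a word of any length costs one step, and the
algorithm of Paige, Tarjan and Bonic is available as a subroutine. The
bound holds for deterministic algorithms that may also compare states
and ask arbitrary yes/no questions about them. Without these two
operations it holds for randomised algorithms, even if an oracle answers
$n^{1-\varepsilon}$ arbitrary yes/no questions about the input.
Hopcroft's algorithm matches the bound for all $k\ge2$.

For parallel algorithms with $p\ge m$ processors in the corresponding
model, the optimal number of rounds is
$\Theta(\lceil n/\log_k(p/n)\rceil)$. With $O(m)$ processors and at least
two actions, pointer jumping and the algorithm of J\'aJ\'a and Ryu
therefore do not give sublinear time. This answers a question of Groote,
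Martens and de Vink.
\end{abstract}

\section{Introduction}

Computing the bisimilarity classes of a labelled transition system (LTS)
is a basic step in verification. For deterministic systems it is the
problem of minimising a finite automaton. With $n$ states and $m$
transitions, the algorithms of Hopcroft~\cite{Hop71} and of Paige and
Tarjan~\cite{PT87} take $O(m\log n)$ time. Whether the logarithm is
necessary is a long-standing question.

Lower bounds are known for algorithms that refine a partition by looking
one transition ahead. Berkholz, Bonsma and Grohe~\cite{BBG17} count the
edges that such an algorithm inspects. Groote, Martens and de
Vink~\cite{GMV23} call its steps \emph{valid refinements} and count the
states that it moves. They obtain $\Omega((m+n)\log n)$ for deterministic
systems with two actions, also when an oracle supplies the bisimilarity
classes of the states in the terminal strongly connected components. They
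further show that $\Omega(n)$ valid steps are needed in parallel.

These results have two limitations. First, the number of moved states
never exceeds $n\log n$, so this measure supports the factor $m$ only when
$m=O(n)$. Second, the techniques that do beat partition refinement on
special inputs do not proceed by valid steps. Examples are the linear
algorithm for one action~\cite{PTB85}, its parallel
counterpart~\cite{JR94}, and pointer jumping, which has since been
combined with partition refinement for general automata~\cite{MW24}. It
is asked in~\cite{GMV23} whether the sequential bound extends to a wider
range of techniques, and whether the parallel bound survives pointer
jumping and the methods of~\cite{JR94}.

We answer both questions in a query model. Validity is replaced by
\emph{soundness}: the partitions used by the algorithm never separate
bisimilar states. They may be found by any reasoning, and changing them is
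free. The algorithm pays only for consulting the transitions. It can ask
which block is reached by an arbitrary word, list the predecessors of a
union of blocks, or solve a subsystem with one chosen action per block.
We also consider \emph{raw} queries, which need not respect bisimilarity.
They test whether two paths end in the same state, or ask any yes/no
question about the end of a path.

For deterministic systems with any number $k\ge2$ of actions we prove
three results. Every deterministic sound algorithm has cost
$\Omega(m\log n)$, even with raw queries (Theorem~\ref{thm:det}). Every
randomised sound algorithm without raw queries has cost
$\Omega(m\log(n/(b+2)))$, even if an oracle answers $b$ arbitrary yes/no
questions about the whole input (Theorem~\ref{thm:rand}). Parallel sound
algorithms without raw queries need $\Omega(n/\log_k(p/n))$ rounds on
$p\ge m$ processors (Theorem~\ref{thm:par}). The first and third bounds
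are tight, and so is the second for $b\le n^{1-\varepsilon}$.

The sequential bounds rest on a chain of $\Theta(\log n)$ irregularities,
each hidden among $\Theta(m)$ transitions. A sound partition can expose an
irregularity only after the previous one has been found, so the search has
to start afresh each time. Hiding the one useful split among many useless
ones is the idea behind the concealer gadgets of Anders, Schweitzer and
Wetzels~\cite{ASW21}. States that are bit strings, separated one bit per
stage, occur in~\cite{BBG17,GMV23}.

Like the comparison bound for sorting, our bounds assume a particular form
of access to the input. They are not lower bounds for unrestricted random
access machines.

Section~\ref{sec:prelim} defines the model, and Section~\ref{sec:known}
places known algorithms in it. Section~\ref{sec:rings} introduces the hard
systems $\R_d$. Sections~\ref{sec:det} and~\ref{sec:rand} contain the
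sequential bounds and Section~\ref{sec:par} the parallel bound.
Section~\ref{sec:compare} compares our model with the earlier ones.

\section{Preliminaries}\label{sec:prelim}

An LTS is a tuple $L=(S,A,\delta,\pi_0)$ with finite sets $S$ of states
and $A$ of actions, a total function $\delta\colon S\times A\to S$, and an
initial partition $\pi_0$ of $S$. So all our systems are deterministic. We
write $n=|S|$, $k=|A|$ and $m=kn$, and extend $\delta$ to words.
Logarithms have base $2$ unless indicated otherwise.

States $s$ and $t$ are \emph{bisimilar} iff $\delta(s,w)$ and
$\delta(t,w)$ lie in the same block of $\pi_0$ for every $w\in A^*$.
Bisimilarity is the coarsest equivalence that refines $\pi_0$ and is
preserved by every action.

A function on $S$ is \emph{invariant} under an equivalence iff it is
constant on each class. This applies to a subset of $S$ through its
indicator function, and to a partial function by regarding `undefined' as
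a value. For a partial function $f\colon S\rightharpoonup A$, the
\emph{$f$-orbit} of $s$ is given by $s_0=s$ and
$s_{i+1}=\delta(s_i,f(s_i))$. It ends at the first state outside $\dom f$,
and is infinite if there is none.

\begin{defi}
An \emph{algorithm} is given $S$, $A$ and $\pi_0$, and has to output the
partition into bisimilarity classes. It learns about $\delta$ through the
queries below. Here $s,s'\in S$, $w,w'\in A^*$, $c\in A$,
$X,Y\subseteq S$, $\chi\colon S\to\mathbb N$, and
$f\colon S\rightharpoonup A$ has a non-empty domain.
\begin{center}
\begin{tabular}{lll}
query & answer & cost\\ \hline
$\look(s,w,\chi)$ & $\chi(\delta(s,w))$ & $1$\\
$\pre(X,c)$ & the set $P=\{s\mid\delta(s,c)\in X\}$ & $1+|P|$\\
$\trace(f,\chi)$ & for each $s\in\dom f$, the $\chi$-values along its
  $f$-orbit & $|\dom f|$\\ \hline
$\bitq(s,w,Y)$ & whether $\delta(s,w)\in Y$ & $1$\\
$\eqq(s,w,s',w')$ & whether $\delta(s,w)=\delta(s',w')$ & $1$
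\end{tabular}
\end{center}
The last two kinds are called \emph{raw}. The cost of a run is the total
cost of its queries. Memory and all other computation are free.
\end{defi}

\begin{defi}
A run on $L$ is \emph{sound} iff every argument $\chi$, $X$ and $f$ of its
$\look$, $\pre$ and $\trace$ queries is invariant under bisimilarity on
$L$. An algorithm is sound iff all its runs are.
\end{defi}

\noindent
There is no condition on the states, the words or the sets $Y$. An
algorithm is \emph{correct} iff it always outputs the bisimilarity
classes.

An \emph{end structure} is a minimal non-empty set of states that is
closed under transitions. The end structure oracle of~\cite{GMV23} refines
$\pi_0$ by splitting off the bisimilarity class of every state in an end
structure.

\section{Sound algorithms}\label{sec:known}

Every partition in a valid refinement sequence keeps bisimilar states
together. Hence its block numbering may serve as $\chi$, and any union of
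its blocks as $X$. Moore's algorithm~\cite{Moo56} consults the transitions
by $\look$ queries with words of length one. Algorithms based on
splitters~\cite{Hop71,PT87} use $\pre$ queries.

The remaining power of the model covers techniques that are not valid
refinements. A $\look$ query with a long word grants the result of pointer
jumping along that word, without charging for the jumps. A $\trace$ query
determines bisimilarity on the subsystem chosen by $f$, with initial
partition $\chi$. This is what the algorithms of~\cite{PTB85,JR94}
compute. It may be used at any time and anywhere in the system, not only
once on the end structures. It also gives the distance along $f$ to a
block, which is the parallel counting technique discussed in~\cite{GMV23}.
Finally, $k$ such queries with constant $f$ give $\chi(\delta(s,c^i))$ for
all $s$, $c$ and $i$. This covers the shortcuts used in~\cite{MW24}.

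\begin{prop}\label{prop:upper}
There is a sound and correct deterministic algorithm without raw queries
that has cost $O(m\log n)$. For $k=1$ there is one of cost $n$.
\end{prop}

\begin{proof}
Hopcroft's algorithm~\cite{Hop71} processes $O(kn)$ pairs of a block and
an action, and each transition leads into the processed block $O(\log n)$
times. Each pair takes one $\pre$ query. For $k=1$ a single $\trace$ query
suffices, with $f$ total and $\chi$ a numbering of $\pi_0$.
\end{proof}

\noindent
A very different algorithm reads the whole transition table with
$m\lceil\log n\rceil$ $\bitq$ queries. We will see that no deterministic
mixture of the two approaches is asymptotically cheaper.

\section{The ring systems $\R_d$}\label{sec:rings}

Fix $k\ge2$ actions, one of which is called $a$. For $d\ge1$ let $V$ be
the set of bit vectors $u=u_0u_1\cdots u_d$. Let $\mathbf 0$ be the zero
vector, and let $u\mapsto u^+$ be a permutation of $V$ with a single
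cycle. An \emph{exit} is a triple $(g,u,c)$ with $1\le g\le d$, $u\in V$
and $c\ne a$. It belongs to \emph{ring} $g$. The number of exits is
\[
N=d\,2^{d+1}(k-1).
\]
A \emph{wiring} $\lambda$ assigns two vectors
$\lambda_0(e),\lambda_1(e)\in V$ to every exit $e$.

\begin{defi}
The ring system $\R_d(\lambda)$ has \emph{selectors} $\sel{g,u,\beta}$ for
$0\le g\le d$, \emph{ring states} $[g,u,\beta]$ for $1\le g\le d$, and two
sinks $z_0,z_1$. Here $u\in V$ and $\beta\in\{0,1\}$. The sinks loop on
all actions. The other transitions are, for all $c\neq a$,
\begin{align*}
\sel{g,u,\beta}&\xrightarrow{a}\sel{(g+1)\bmod(d+1),u,\beta},
& [g,u,\beta]&\xrightarrow{a}[g,u^+,\beta],\\
\sel{g,u,\beta}&\xrightarrow{c}[g,\mathbf 0,u_g]\quad(g\ge1),
& [g,u,\beta]&\xrightarrow{c}\sel{0,\lambda_\beta(g,u,c),\beta},\\
\sel{0,u,\beta}&\xrightarrow{c}z_{u_0}.
\end{align*}
The initial partition has one block of selectors for each $g$, the blocks
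$\{[g,u,0],[g,u,1]\}$, and the blocks $\{z_0\}$ and $\{z_1\}$.
\end{defi}

\noindent
The system has $n_d=(4d+2)2^{d+1}+2$ states. We obtain any larger size by
adding sinks in singleton blocks, which play no further role. Every state
reaches a sink, so the sinks are the only end structures. The end
structure oracle therefore returns $\pi_0$ and gives no information.

Each ring has two \emph{sides}, $\beta=0$ and $\beta=1$. We say that the
$c$-transition of $[g,u,\beta]$ \emph{takes the exit $(g,u,c)$ from side
$\beta$}. In a selector, $\beta$ has no effect on behaviour. It only
ensures that the two targets of an exit are never the same state. The
initial block of a state and an action determine the initial block of the
successor, up to the choice between $z_0$ and $z_1$. Hence the sequence of
exits on the path from $s$ along $w$ does not depend on the wiring.

Throughout, $I$ denotes a subset of $\{0,\dots,d\}$ that contains $0$. We
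think of it as the set of bits known to be observable. Write
$s\approx_I t$ iff $s$ and $t$ lie in the same initial block and
\begin{itemize}
\item if they are selectors, their vectors agree on $I$;
\item if they are states of a ring $g\in I$, they lie on the same side.
\end{itemize}
An exit is \emph{$I$-neutral} iff its two vectors agree on $I$. A
\emph{chain} is a sequence of exits $e_1,\dots,e_j$ in distinct rings
$g_1,\dots,g_j$ such that the two vectors of $e_i$ differ in bit
$g_{i-1}$, where $g_0=0$.

\paragraph{Example}
Let $d=2$, and let $\lambda_0=\lambda_1$ except at two exits. An exit
$e_1$ of ring $2$ has the vectors $000$ and $100$, and an exit $e_2$ of
ring $1$ has the vectors $000$ and $001$. The sinks make bit $0$
observable. Then $e_1$ separates the sides of ring $2$, which makes bit
$2$ observable. Only now does $e_2$ separate the sides of ring $1$. If the
vectors of $e_1$ were equal, the two targets of $e_2$ would be bisimilar.

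\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[(a)] Let $s\approx_I t$, let $c\in A$, and let $\lambda,\mu$ be
wirings. If $c$ takes an exit $e$ from side $\beta$ at $s$ and from side
$\gamma$ at $t$, assume that $\lambda_\beta(e)$ and $\mu_\gamma(e)$ agree
on $I$. Then $\delta_\lambda(s,c)\approx_I\delta_\mu(t,c)$.
\item[(b)] Let $e_1,\dots,e_j$ be a chain for $\lambda$ and
$I=\{g_0,\dots,g_j\}$. If all exits of the rings outside $I$ are
$I$-neutral, then bisimilarity on $\R_d(\lambda)$ is $\approx_I$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The claim is clear for sinks and for $c=a$, and it is the assumption
when an exit is taken. Let $s,t$ be selectors with first component $g$,
and $c\ne a$. If $g\in I$, their successors are equal. Otherwise the
successors differ at most in their side of ring $g$, which $\approx_I$
ignores.

(b) By (a) with $\mu=\lambda$, every action preserves $\approx_I$. So
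related states are bisimilar. For the converse we show by induction on $i$
that bisimilar selectors agree in bit $g_i$ and, for $i\ge1$, that
$[g_i,u,0]$ and $[g_i,u,1]$ are never bisimilar. For $i=0$, a suitable
word $a^xc$ leads a selector to the sink named by its bit $0$. For
$i\ge1$, the two targets of $e_i$ differ in bit $g_{i-1}$ and so are not
bisimilar. A common word leads $[g_i,u,0]$ and $[g_i,u,1]$ to these
targets, so these two states are not bisimilar either. A suitable word
$a^xc$ leads a selector to the side of ring $g_i$ named by its bit $g_i$.
This completes the induction.
\end{proof}

\noindent
The next lemma says which exits can influence a long path or an orbit. For
$f\colon S\rightharpoonup A$, let $D(f)$ be the set of exits $(g,u,c)$
with $f([g,u,\beta])=c$ for some $\beta$. Let $Z(f)$ contain, for each
ring $g$, the first exit taken by the $f$-orbit of $[g,\mathbf 0,0]$, if
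there is one. These sets do not depend on the wiring, and
\[
Z(f)\subseteq D(f),\qquad |Z(f)|\le d,\qquad |D(f)|\le|\dom f|.
\]
Two wirings $\lambda,\mu$ \emph{agree on $I$ at $e$} iff
$\lambda_\beta(e)$ and $\mu_\beta(e)$ agree on $I$ for both $\beta$.

\begin{lem}\label{lem:queries}
\begin{enumerate}
\item[(a)] Fix the vectors of a set $J$ of exits, all in rings of $I$. A
path that takes no exit outside $J$ has a fixed end state. For any other
path, let $e$ be the last exit outside $J$ that it takes. There are
functions $\varphi_0,\varphi_1\colon V\to S$, independent of the rest of
the wiring, such that the path ends in $\varphi_\beta(\lambda_\beta(e))$
when it takes $e$ from side $\beta$. They satisfy
$\varphi_\beta(u)\approx_I\varphi_\gamma(v)$ whenever $u$ and $v$ agree on
$I$. Moreover, either $\varphi_\beta(u)=\sel{g,u,\beta}$ for a fixed $g$,
or $\varphi_0=\varphi_1$ and this function takes at most two values.
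\item[(b)] Let $f$ and $\chi$ be invariant under $\approx_I$. Suppose that
$\lambda$ and $\mu$ agree on $I$ at all exits of $D(f)$, and that the
exits of $Z(f)$ in rings outside $I$ are $I$-neutral for $\lambda$. Then
$\trace(f,\chi)$ has the same answer for $\lambda$ and $\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $w'$ be the part of the word after $e$, and put
$\varphi_\beta(u)=\delta(\sel{0,u,\beta},w')$. Only exits of $J$ are taken
along $w'$. They lie in rings of $I$, so $\approx_I$-related states take
them from the same side, and Lemma~\ref{lem:basic}(a) applies at every
step. If $w'\in a^*$, we get the first of the two forms. Otherwise the
first action other than $a$ leads to one of two states, selected by one
bit of $u$. This gives the second form.

(b) Let $(s_i)$ and $(t_i)$ be the orbits of one state under $\lambda$ and
$\mu$. We show $s_i\approx_I t_i$ by induction. By invariance $f$ treats
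$s_i$ and $t_i$ alike. By Lemma~\ref{lem:basic}(a) we need only consider a
step that takes an exit $e$, which lies in $D(f)$. If both orbits take it
from the same side, the two vectors agree on $I$.

Otherwise $e$ lies in a ring $g\notin I$. The orbits coincide until they
have taken their first exit, so they have taken an exit before. Hence they
entered ring $g$ from selectors, at position $\mathbf 0$. Since $f$ is the
same on both sides of this ring, $e\in Z(f)$. So $e$ is $I$-neutral, and
all its vectors under $\lambda$ and $\mu$ agree on $I$.
\end{proof}

\noindent
In the next two sections we assume $d\ge800$ and put
$\ell=\lfloor d/200\rfloor$. Note that $\ell\ge4$ and $N/d\ge2^{d+1}$.

\section{$\R_d$ is $\Omega((m+n)\log n)$ for sound algorithms}
\label{sec:det}

Fix a deterministic algorithm that is sound and correct. We describe an
adversary that answers its queries and builds a chain on the way.

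A \emph{position} of the adversary consists of a chain $e_1,\dots,e_j$,
whose vectors are fixed, and a non-empty set $U_e\subseteq V$ for every
other exit $e$. These other exits are called \emph{free}. We write
$I=\{g_0,\dots,g_j\}$. A \emph{completion} is a wiring that has the fixed
vectors on the chain and has $\lambda_0(e),\lambda_1(e)\in U_e$ at every
free exit. The two vectors need not be equal. A bit is \emph{biased} on
$U_e$ iff one of its two values occurs in less than a quarter of $U_e$.
The adversary maintains two conditions.
\begin{itemize}
\item[(P1)] Every completion is consistent with all answers so far.
\item[(P2)] On each $U_e$ the bits in $I\setminus\{g_j\}$ are constant.
Bit $g_j$ is either constant, and $e$ is called \emph{closed}, or not
biased, and $e$ is called \emph{open}.
\end{itemize}
Initially $j=0$ and all $U_e=V$, so all exits are open. To \emph{close} an
open exit is to restrict $U_e$ to one value of bit $g_j$. The
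\emph{deficit} of a position is $\sum_{e\text{ free}}\log(|V|/|U_e|)$.
Closing an exit adds at most $2$ to it.

Consider a completion with $\lambda_0=\lambda_1$ at all free exits. By
Lemma~\ref{lem:basic}(b) its bisimilarity is $\approx_I$. By (P1) and
soundness, the arguments $\chi$, $X$ and $f$ of the next query are
therefore invariant under $\approx_I$.

We define the \emph{critical} exits of that query as follows. For $\look$,
$\bitq$ and $\eqq$ they are the exits at the last two occurrences of a
free exit on each path of the query, as far as these exist. So there are
at most four. For $\pre(X,c)$ they are the free exits $e$ with action $c$
such that $\sel{0,u,0}\in X$ for some but not all $u\in U_e$. For
$\trace(f,\chi)$ they are the free exits in $D(f)$.

\begin{lem}\label{lem:answer}
The adversary can close all open critical exits and then shrink the sets
of critical exits further, so that all completions give the same answer to
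the next query. The further shrinking is needed only for raw queries, and
adds at most $6$ to the deficit. The query costs at least a quarter of the
number of exits closed. For $\look$, $\bitq$ and $\eqq$, the answer is
independent of the vectors of the non-critical free exits.
\end{lem}

\begin{proof}
After the closings, all bits of $I$ are constant on $U_e$ for each
critical $e$. For $\look$ and $\trace$ the claims now follow from
Lemma~\ref{lem:queries}, where $J$ is the chain.

Consider $\pre(X,c)$. The wiring matters only for the ring states and for
$c\neq a$. Whether $\sel{0,u,\beta}\in X$ depends only on the bits of $u$
in $I$. So every critical exit is open, and one value of bit $g_j$ puts
its targets in $X$. We close it at that value. Now the answer is
determined, and it contains both source states of every critical exit.

Consider a raw query. Halving a set will mean splitting it into two parts
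and keeping a larger one. For each path that takes a free exit, we first
fix the side from which the last one is taken. The prefix of the path
before that step ends in a ring state. By Lemma~\ref{lem:queries}(a), this
state is fixed, or is a two-valued function of the vector used at the
preceding free exit. In the latter case one halving fixes it.

The end of each path is now fixed, or is a function of a single vector
$\lambda_\beta(e)$. A $\bitq$ query is settled by halving $U_e$.

For an $\eqq$ query, we make each two-valued end state constant by one
halving. If either end state is now constant, what remains is a $\bitq$
query about the other. Otherwise the end states are
$\sel{g,\lambda_\beta(e),\beta}$ and
$\sel{g',\lambda_\gamma(e'),\gamma}$, and the sets $U_e$ and $U_{e'}$ have
at least two elements. If $(g,\beta)\ne(g',\gamma)$, the answer is no. If
$(g,\beta,e)=(g',\gamma,e')$, it is yes. In the remaining case $e\ne e'$,
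and we divide $U_e\cap U_{e'}$ as evenly as possible between the two sets.
They become disjoint, each keeps at least a third of its elements, and the
answer is no. In every case the deficit grows by at most $2+2\log3<6$.
\end{proof}

\noindent
We now let the adversary extend its chain whenever a tenth of the exits
has been used up. The point is to choose a ring whose bit the raw queries
have left largely undetermined.

\begin{lem}\label{lem:det}
There is a wiring $\lambda$ such that the algorithm has cost at least
$\ell N/50$ on $\R_d(\lambda)$.
\end{lem}

\begin{proof}
The adversary plays until the cost has reached $\ell N/50$. Phase $j$ is
the period in which the chain has length $j$. We ensure that each phase
starts with at least $N/2$ open exits. Queries are answered by
Lemma~\ref{lem:answer}. The \emph{last query} of the phase is the first
one with which the number of exits closed by queries in this phase exceeds
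$N/10$. So before any query at least $2N/5$ exits are open.

\emph{The algorithm cannot stop in a phase $j<\ell$.} The rings in $I$
have at most $\ell N/d\le N/200$ exits. So some open exit $e$ lies in a
ring $g\notin I$. Take a completion with $\lambda_0=\lambda_1$ at all free
exits, and a second one that differs from it only in giving $e$ two
vectors with different bit $g_j$. By Lemma~\ref{lem:basic}(b) their
bisimilarities are $\approx_I$ and $\approx_{I\cup\{g\}}$. No output is
right for both.

\emph{The last query of a phase $j<\ell$.} Call an exit a \emph{candidate}
iff it is open just before this query, lies in a ring outside $I$, and
\begin{itemize}
\item is not critical, if the query is $\look$, $\bitq$ or $\eqq$;
\item is not in $Z(f)$, if the query is $\trace(f,\chi)$.
\end{itemize}
There are at least $2N/5-N/200-d>N/3$ candidates, so more than $d/3$ rings
contain one.

Tentatively carry out the restrictions of Lemma~\ref{lem:answer}, and
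close all remaining open exits as well. At each exit, making the bits
$g_0,\dots,g_j$ constant has added at most $2\ell$ to the deficit. There
have been at most $\ell N/50+1$ raw queries. So the deficit is at most
$3\ell N$.

For a uniform element of $U_e$, a biased bit has entropy at most
$H(1/4)<5/6$, where $H$ is the binary entropy function. By subadditivity
of entropy, at most $6\log(|V|/|U_e|)$ bits are biased on $U_e$. Summing
over the free exits gives at most $18\ell N<Nd/10$ pairs of an exit and a
biased bit. Hence at most $d/4$ bits are biased at more than $2N/5$ exits.
We can therefore choose a candidate $e^*$, in a ring $g^*$, such that bit
$g^*$ is biased at no more than $2N/5$ exits.

Undo the tentative restriction at $e^*$. Instead, fix for $e^*$ two
vectors of its earlier set that differ in bit $g_j$, and append $e^*$ to
the chain. Every new completion was a completion before the query, so the
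earlier answers remain true.

All new completions also give the same answer to the present query. For
$\look$, $\bitq$ and $\eqq$ this holds because $e^*$ is not critical. For
$\pre$ it holds because the vectors of $e^*$ are fixed. For $\trace$ it
follows from Lemma~\ref{lem:queries}(b) with the old set $I$, since all
completions coincide at $e^*$ and $e^*\notin Z(f)$. The adversary gives
this answer.

Finally, wherever bit $g_{j+1}=g^*$ is biased, restrict $U_e$ to its
majority value. This adds less than $1$ to the deficit per exit and
restores (P2). At least $N-\ell-2N/5\ge N/2$ exits are open, as required.

\emph{The cost.} The queries of a complete phase close more than $N/10-1$
exits other than $e^*$. So they cost at least $(N/10-1)/4\ge N/50$. The
total cost therefore reaches $\ell N/50$ no later than the end of phase
$\ell-1$, and the algorithm cannot stop before it does. By (P1), any
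completion of the final position will do as $\lambda$.
\end{proof}

\begin{thm}\label{thm:det}
There are absolute constants $\kappa>0$ and $C$ such that the following
holds for all $k\ge2$ and $n\ge C$. Every sound and correct deterministic
algorithm has cost at least $\kappa(m+n)\log n$ on some LTS with $n$
states and $k$ actions. The algorithm may use all five kinds of queries
and the end structure oracle.
\end{thm}

\begin{proof}
Take $C=n_{800}$, choose $d$ maximal with $n_d\le n$, and pad with sinks.
Then $\ell=\Theta(\log n)$. Also $N=\Theta(kn)$, since $n_{d+1}\le3n_d$
and $k-1\ge k/2$. Apply Lemma~\ref{lem:det}.
\end{proof}

\section{$\R_d$ is $\Omega((m+n)\log n)$ for randomised algorithms with an
oracle}\label{sec:rand}

In this section there are no raw queries. Instead, the algorithm may toss
coins, and may put $b$ arbitrary yes/no questions about its input to an
oracle, adaptively and at no cost. Some of its runs may be unsound or give
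a wrong output.

The hard input is a disjoint union of $r$ independent copies of a random
ring system. Different copies have different initial blocks. In each copy
choose $e_1,\dots,e_\ell$ in turn, with $e_i$ uniform among the exits
outside the rings $g_1,\dots,g_{i-1}$ of its predecessors. Put
$\lambda_0(g,u,c)=\lambda_1(g,u,c)=u$, except that bit $g_{i-1}$ of
$\lambda_1(e_i)$ is flipped for each $i$.

Let $\lambda^j$ be the wiring with only the first $j$ flips, and let
$I_j=\{g_0,\dots,g_j\}$. By Lemma~\ref{lem:basic}(b), bisimilarity for
$\lambda^j$ is $\approx_{I_j}$. The flips at $e_{j+2},\dots,e_\ell$
concern bits outside $I_j$. This gives the following facts.
\begin{itemize}
\item[($*$)] The wirings $\lambda$ and $\lambda^j$ agree on $I_j$ at every
exit except $e_{j+1}$. For $j<\ell$, the wirings $\lambda$ and
$\lambda^{j+1}$ agree on $I_j$ at every exit. All exits other than
$e_1,\dots,e_{j+1}$ are $I_j$-neutral for $\lambda$.
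\end{itemize}
For $j=\ell$ the references to $e_{j+1}$ are to be dropped.

\begin{defi}
In the \emph{search game} a player knows a prefix $e_1,\dots,e_j$ of the
chain of each copy, initially empty. A copy is \emph{finished} when
$j=\ell$. In an unfinished copy there are two moves.
\begin{itemize}
\item A \emph{test} asks whether a given exit is $e_{j+1}$. If so, the
test is a \emph{hit}, and $e_{j+1}$ is revealed. It is also revealed after
$N/2$ failed tests for it.
\item A \emph{guess} names a ring $g\notin I_j$. If $g\in I_\ell$, the
whole chain of the copy is revealed. Otherwise the player loses.
\end{itemize}
The player wins when all copies are finished.
\end{defi}

\begin{lem}\label{lem:game}
A deterministic player who makes at most $t=r\ell N/72$ tests wins with
probability at most $2^{1-r}$.
\end{lem}

\begin{proof}
Condition on the play so far and consider an unfinished copy. The exit
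$e_{j+1}$ is uniform among those exits in rings outside $I_j$ that have
not failed a test for it. There are at least $N-N/200-N/2\ge N/3$ of
these. Given $e_{j+1}$, the rest of the chain has its original
distribution. So a test is a hit with probability at most $3/N$, and a
guess is right with probability at most $3/d+\ell/(d-\ell)\le1/4$.

The probability of winning with at least $r/2$ guesses is thus at most
$2^{-r}$. If the player wins with fewer guesses, more than $r\ell/2$ exits
are revealed by tests. At most $2t/N=r\ell/36$ of them are revealed
through failures. So there are at least $q=\lceil r\ell/4\rceil\ge r$
hits. This has probability at most
\[
\binom{\lfloor t\rfloor}{q}\Bigl(\frac3N\Bigr)^q
\le\Bigl(\frac{3\mathrm{e}t}{qN}\Bigr)^q
\le\Bigl(\frac{\mathrm{e}}{6}\Bigr)^q\le2^{-r}.\qedhere
\]
\end{proof}

\noindent
Next we turn algorithms into players. A partition that goes beyond what
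the player knows is treated as a guess.

\begin{lem}\label{lem:simulate}
For every deterministic algorithm without oracle and raw queries there is
a player with the following property. On every input on which the run is
sound, gives the right output and costs at most $T$, the player wins with
at most $2T+r\ell d$ tests.
\end{lem}

\begin{proof}
Consider such an input. The player simulates the algorithm. Let $K$ be the
system that the player currently knows, with wiring $\lambda^j$ in a copy
where $j$ exits have been revealed.

Suppose that an argument $\chi$, $X$ or $f$ of the next query separates
two states that are bisimilar in $K$. They lie in one copy and are related
by $\approx_{I_j}$. If they are ring states, let $g$ be their ring. If
they are selectors, change one into the other a bit at a time. By
soundness the component $\beta$ makes no difference, so we find two
separated selectors that differ in a single bit $g$ of their vectors. In
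both cases $g\notin I_j$, while soundness gives $g\in I_\ell$. The player
guesses $g$, and repeats this until all arguments are invariant under
bisimilarity on $K$. They remain so when more exits are revealed.

To \emph{search} a set of exits in a copy is to test its elements until an
exit is revealed or the set is exhausted. In a finished copy a search does
nothing. The player performs the following searches and then answers the
query according to $K$.
\begin{itemize}
\item For $\look(s,w,\chi)$, let $e$ be the last exit on the path other
than $e_1,\dots,e_j$, and search $\{e\}$. Repeat this, with the new $j$,
as long as something is revealed. In the end there is no such $e$, or
$e\ne e_{j+1}$. By ($*$) and Lemma~\ref{lem:queries}(a), the answer in $K$
is the true one.
\item For $\pre(X,c)$ with $c\ne a$, search in each copy the exits
$(g,u,c)$ for which $\sel{0,u,0}$ or $\sel{0,u',0}$ lies in $X$. Here $u'$
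is $u$ with bit $g_j$ flipped. Their number is at most twice the number of
states $[g,u,0]$ in the answer. By ($*$), only $e_{j+1}$ can make the true
answer differ from that in $K$. After the search it is revealed, or its
action is not $c$, or its targets lie outside $X$ in both systems. For
$c=a$ no search is needed.
\item For $\trace(f,\chi)$, search $Z(f)$ in each copy repeatedly, until a
search reveals nothing. Let $j$ be the length of the known prefix at that
moment, so that $e_{j+1}\notin Z(f)$. Then search $D(f)$ once. By ($*$),
Lemma~\ref{lem:queries}(b) applies with $I=I_j$ to $\lambda$ and the
wiring of $K$.
\end{itemize}
At most $r\ell$ searches of a set $\{e\}$ or $Z(f)$ reveal an exit, and
each takes at most $d$ tests. The other searches for a query take at most
twice its cost. This gives the bound on the number of tests.

The player treats the output like an argument $\chi$ and makes the
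corresponding guesses. Afterwards the output does not separate states that
are bisimilar in $K$. Since it is the true bisimilarity, $I_j=I_\ell$ in
every copy, and the player has won.
\end{proof}

\begin{thm}\label{thm:rand}
There are absolute constants $\kappa>0$ and $C$ such that the following
holds for all $k\ge2$, $b\ge0$ and $n\ge C(b+2)$. Consider a randomised
algorithm without raw queries that asks at most $b$ oracle questions and
may also use the end structure oracle. On some LTS with $n$ states and $k$
actions, the probability is at most $1/2$ that its run is sound, gives the
right output, and costs at most
\[
\kappa\,(m+n)\log\frac{n}{b+2}.
\]
\end{thm}

\begin{proof}
Take $C=n_{800}$ and $r=b+2$. Choose $d$ maximal with $rn_d\le n$, and pad
with sinks. Put $T=r\ell N/200$, which is $\Theta(kn\log(n/r))$. Then
$2T+r\ell d\le r\ell N/72$.

Fixing the coins and the $b$ oracle answers gives a deterministic
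algorithm without oracle. By Lemmas~\ref{lem:simulate}
and~\ref{lem:game}, on the random input its run is sound, right and of
cost at most $T$ with probability at most $2^{1-r}$. Summing over the
$2^b$ strings of answers gives at most $1/2$. Averaging over the coins
shows that some input has the stated property.
\end{proof}

\noindent
In particular, fix $\varepsilon>0$ and let $b\le n^{1-\varepsilon}$. An
algorithm whose run is sound and right with probability $2/3$ on every
input then has worst-case expected cost $\Omega((m+n)\log n)$.

\section{An $\Omega(n)$ lower bound for parallel algorithms with pointer
jumping}\label{sec:par}

A \emph{parallel algorithm with $p$ processors} works in rounds. In each
round it submits $\look$ and $\trace$ queries of total cost at most $p$,
together with any number of $\pre$ queries. They may depend only on the
answers of earlier rounds and on coin tosses. Every run must be sound and
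give the right output. A complete execution of the algorithm
of~\cite{JR94} thus takes a single round.

Raw queries are excluded, since with $p\ge m$ they would reveal the input
in $\lceil\log n\rceil$ rounds. Some restriction is unavoidable, because
the problem for deterministic systems is in NC~\cite{CH92}.

The systems used for the parallel bound in~\cite{GMV23} have one action,
so here they are solved in one round. We use combination
locks~\cite{Moo56} instead, with the states in a hidden order.

\begin{defi}
Fix two states $\bot,v_0\in S$, and let
$\pi_0=\{\{v_0\},S\setminus\{v_0\}\}$. A \emph{lock} of length $h$ is
given by distinct states $v_1,\dots,v_h\in S\setminus\{\bot,v_0\}$ and
actions $c_1,\dots,c_h$. It has $\delta(v_i,c_i)=v_{i-1}$, and all its
other transitions lead to $\bot$. For a lock $K$ and $j\le h$, let $K_j$
be the lock given by the first $j$ states and actions.
\end{defi}

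\noindent
The state $v_i$ reaches $v_0$ by exactly one word, of length $i$. So the
bisimilarity classes of $K_j$ are $\{v_0\},\dots,\{v_j\}$ and
$W_j=S\setminus\{v_0,\dots,v_j\}$.

\begin{lem}\label{lem:lock}
Let $k\ge2$, $n\ge12$, $p\ge kn$ and $h=\lfloor n/2\rfloor$. On a
uniformly random lock $K$ of length $h$, a parallel algorithm with $p$
processors stops within $h/(20\log_k(p/n))$ rounds with probability at
most $2k^{-h/4}$.
\end{lem}

\begin{proof}
Fix the coins. We define levels $0=j_0<j_1<\cdots$, ending with $h$, such
that the first $t$ rounds are the same on all $K_i$ with $j_t\le i\le h$.

Suppose $j=j_t<h$. The algorithm cannot stop after round $t$, because
$K_j$ and $K$ require different outputs. Its next queries are sound for
$K_j$, so every $\chi$, $X$ and $f$ in them is constant on $W_j$. The
\emph{attempts} of this round are the pairs $(s,w)$ of its $\look$
queries, and the pairs $(s,f(s)^h)$ with $s\in W_j\cap\dom f$ for its
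$\trace$ queries. There are at most $p$ attempts. An attempt
\emph{succeeds at distance} $x\geq1$ iff its state is $v_{j+x}$ and its
word begins with $c_{j+x}\cdots c_{j+1}$. Let $x_{t+1}$ be the largest
distance at which an attempt succeeds, or $1$ if none does. Put
$j_{t+1}=j+x_{t+1}$.

Let $i\ge j_{t+1}$. A path or orbit of this round that starts in some
$v_y$ with $y>j_{t+1}$ stays inside $W_j$ in both $K$ and $K_i$, because
leaving $W_j$ would require a success. All other paths and orbits are
identical in the two systems. Finally, the transitions on which $K$ and
$K_i$ differ lead into $W_j$ in both, so $\pre$ queries do not distinguish
them. Hence round $t+1$ has the same answers on $K$ and $K_i$, as
required.

Now fix positive integers $x_1,\dots,x_t$ with sum $h$. We bound the
probability that these are the increments of the levels. Let $0\le\tau<t$
and $j=x_1+\dots+x_\tau$. If the first $\tau$ increments are as given, the
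attempts of round $\tau+1$ are those of the run on $K_j$. These are a
function of $K_j$. Given $K_j$, the state $v_{j+x}$ is uniform among
$n-2-j\ge n/3$ states, and the actions $c_{j+1},\dots,c_{j+x}$ are uniform
and independent of it. So some attempt of the run on $K_j$ succeeds at
distance $x=x_{\tau+1}$ with conditional probability at most
$(3p/n)k^{-x}$, and this event is determined by $K_{j+x}$. Such a success
is necessary when $x\ge2$, and for $x=1$ the bound exceeds $1$.
Multiplying over $\tau$, the given sequence occurs with probability at
most $(3p/n)^tk^{-h}$.

Summed over all such sequences of length $t$, the terms $k^{-h}$ amount to
at most
\[
k^{-h/2}\Bigl(\sum_{x\ge1}2^{-x/2}\Bigr)^t\le3^tk^{-h/2}.
\]
Since $p/n\ge2$, level $h$ is reached within $T$ rounds with probability
at most
\[
\sum_{1\le t\le T}(9p/n)^tk^{-h/2}\le2(p/n)^{5T}k^{-h/2}.
\]
For $T=h/(20\log_k(p/n))$ this equals $2k^{-h/4}$.
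\end{proof}

\begin{thm}\label{thm:par}
For $k\ge2$, $n\ge12$ and $p\ge m$, the optimal worst-case expected number
of rounds of a parallel algorithm with $p$ processors is
\[
\Theta\Bigl(\Bigl\lceil\frac{n}{\log_k(p/n)}\Bigr\rceil\Bigr),
\]
with absolute constants. In particular it is $\Theta(n)$ for $p=O(m)$.
\end{thm}

\begin{proof}
The lower bound follows from Lemma~\ref{lem:lock}, as $2k^{-h/4}<3/4$. For
the upper bound let $x=\lfloor\log_k(p/n)\rfloor\ge1$. Let $\pi^{(i)}$
group the states that no word of length at most $i$ distinguishes. This
partition keeps bisimilar states together. Use it as $\chi$ in $\look$
queries for all states and all non-empty words of length at most $x$.
There are at most $2nk^x\le2p$ such queries, so they take two rounds, and
they determine $\pi^{(i+x)}$. Since $\pi^{(0)}=\pi_0$ and $\pi^{(n)}$ is
bisimilarity, $2\lceil n/x\rceil$ rounds suffice.
\end{proof}

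\section{Valid refinement and colour refinement}\label{sec:compare}

The bound of~\cite{GMV23} and Theorem~\ref{thm:det} restrict algorithms in
different ways, and neither formally implies the other. The former allows
any inspection of the system, but only valid steps, and charges for moved
states. We allow any sound step and move states for free, but charge for
inspection. The standard partition refinement algorithms belong to both
classes. A change of measure is needed to reach $m\log n$ for unbounded
$k$. Indeed, a moved state ends up in a block of at most half the former
size, so no refinement sequence makes more than $n\log n$ moves.

Berkholz, Bonsma and Grohe~\cite{BBG17} charge a splitting step for the
edges between the two sets involved. They prove $\Omega((m+n)\log n)$ for
the best sequence of such steps, for colour refinement and for
bisimilarity on nondeterministic Kripke structures. Their steps, too, look
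only one edge ahead.

Closest in method is the online model of Anders, Schweitzer and
Wetzels~\cite{ASW21}. There an algorithm chooses the order of ordinary
splitting steps from the information gathered during refinement. A
concealer gadget hides the one pair of vertices whose separation makes
progress, and this forces a logarithmic loss against the best order. An
exit of our chain plays the part of that pair. The additional work here is
to keep it hidden from algorithms that are not confined to splitting
steps. Lemma~\ref{lem:queries} does so for long words and one-action
subsystems, the entropy argument of Lemma~\ref{lem:det} for raw queries,
and the guesses of Section~\ref{sec:rand} for oracles and for partitions
that are sound by luck.

\section{Conclusion}

For sound algorithms, computing bisimilarity on deterministic systems
costs $\Theta((m+n)\log n)$ for every number $k\ge2$ of actions, while one
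action takes linear cost in the same model. Jumps along arbitrary words
and repeated use of the one-action algorithm do not remove the logarithm.
Nor do raw queries, or randomisation combined with $n^{1-\varepsilon}$
bits of advice. In parallel, the number of rounds stays linear on $O(m)$
processors, and further processors give only a logarithmic speed-up.

We have not determined whether the sequential bound survives when
randomisation and raw queries are allowed together. Nor do we settle the
complexity on a random access machine, which reads the $\log n$ bits of a
successor in one step. Such a machine solves $\R_d(\lambda)$ in linear
time by comparing the two vectors of each exit as machine words.
Theorem~\ref{thm:det} does say what a faster deterministic algorithm must
do. If its sound queries cost $o(m\log n)$, it needs $\Omega(m\log n)$ raw
queries. Up to a constant factor, that is enough to read the entire
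transition table bit by bit.

\end{document}
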